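\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}
\title[The BBM equation with white noise data]{Global well-posedness for the renormalized BBM equation with white noise data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the periodic Benjamin--Bona--Mahony equation with random data whose Fourier coefficients have size $\langle n\rangle^{-\alpha}$. Its probabilistic Cauchy theory breaks down at $\alpha=1/4$ because of variance blow-up, and the probabilistic scaling threshold is $\alpha=0$. We subtract from the nonlinearity a time-independent counterterm, the square of the initial datum. We prove that the resulting equation is almost surely globally well-posed, with polynomial bounds, for every $\alpha>-1/20$. This range contains white noise. Neither the datum nor the nonlinearity is multiplied by a vanishing constant, and the solutions are limits of smooth solutions of the original equation.
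\end{abstract}
\maketitle

\section{Introduction}
Since the works \cite{Bo1,BT1}, it has been known that dispersive equations can be solved below their deterministic thresholds if the initial data are random. Two limits of this theory have been identified. One is the probabilistic scaling of \cite{DNY}. The other, which may occur earlier, is variance blow-up: the second Picard iterate ceases to exist as a distribution. In this article we show, for the Benjamin--Bona--Mahony (BBM) equation, that an additive renormalization allows one to cross both limits, pathwise and globally in time.

Let $\T=\R/2\pi\Z$. The BBM equation \cite{BBM} reads
\begin{equation}\label{BBM}
\partial_tu-\partial_t\partial_x^2u+\partial_xu+\partial_x(u^2)=0,\qquad u|_{t=0}=u_0,\qquad u:\R\times\T\to\R .
\end{equation}
Equivalently, $\partial_tu=\D(u+u^2)$ with $\D=-\partial_x(1-\partial_x^2)^{-1}$. The standard Gaussian data are
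\begin{equation}\label{gauss}
u_0^\omega(x)=g_0(\omega)+\sqrt2\sum_{n\geq1}\langle n\rangle^{-\alpha}\big(g_n(\omega)\cos nx+g_n'(\omega)\sin nx\big),
\end{equation}
with independent standard Gaussians $g_n,g_n'$. They belong to $L^2$ only if $\alpha>1/2$, and $\alpha=0$ is white noise. Denote by $\pi_j$ the projector on the frequencies $|n|\leq j$. The following statement collects known results.

\begin{theorem}\label{known}
The problem \eqref{BBM} is globally well-posed in $L^2(\T)$, and ill-posed in every Sobolev space of negative order. For the data \eqref{gauss}, it is almost surely locally well-posed if $\alpha>1/4$. If $\alpha\leq1/4$, the variance of the second Picard iterate associated with $\pi_ju_0^\omega$ diverges as $j\to\infty$.
\end{theorem}

The $L^2$ theory is due to Bona--Tzvetkov \cite{BoT} and Roum\'egoux \cite{Ro}. For the ill-posedness we refer to \cite{BD,F1}. The two probabilistic assertions are due to Forlano \cite{F1}, who also obtained global solutions for $\alpha=1/2$. His recent paper \cite{F2} proves almost sure global well-posedness of \eqref{BBM} at negative regularity, by combining the $I$-method with a frequency splitting of the datum. We claim no novelty for global existence when $\alpha>1/4$.

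The problem of extending the theory to $\alpha\leq1/4$ was raised by Li, Li, Oh and Tzvetkov \cite{LLOT}. Following Hairer \cite{Ha}, they multiply either the truncated datum or the nonlinearity by a constant which tends to zero, and they prove convergence in law. In the first case the limit has zero initial datum. In the second case it solves a linear equation. Oh and Tzvetkov \cite{OT} interpret such results as a form of probabilistic ill-posedness. This leaves open the construction of a limiting dynamics which retains both the rough datum and the nonlinearity.

As pointed out in \cite{LLOT}, recentering does not remove the divergence. We observe, however, that the divergent part of $u^2$ does not move. Indeed, the values of the symbol of $\D$ at two large and nearly opposite frequencies nearly cancel. We therefore subtract the initial value of $u^2$, and consider
\begin{equation}\label{ren}
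\partial_tu-\partial_t\partial_x^2u+\partial_xu+\partial_x(u^2-u_0^2)=0,\qquad u|_{t=0}=u_0 .
\end{equation}
We stress that the counterterm $u_0^2$ is random and depends on $x$, unlike a Wick constant. It is forced in the following sense. Suppose that the data are regularized and that time-independent counterterms make $\partial_tu|_{t=0}$ converge as a distribution. Then, by the equation at $t=0$, these counterterms differ from ours by constants and by a convergent sequence.

Our results do not require Gaussian data. As in \cite{BT2}, we consider series
\begin{equation}\label{data}
u_0^\omega(x)=a_0g_0(\omega)+\sum_{n\geq1}\big(a_ng_n(\omega)\cos nx+b_ng_n'(\omega)\sin nx\big),
\end{equation}
where $a_n,b_n$ are the real Fourier coefficients of a fixed element of $H^{-s_0}(\T)$. The $g_n,g'_n$ are independent real random variables, each of which satisfies $\E e^{\gamma g}\leq e^{c\gamma^2}$ for all $\gamma\in\R$, with a common constant $c$. Write $\C^r=B^r_{\infty,\infty}(\T)$ for the H\"older--Besov spaces. Our main result is the following.

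\begin{theorem}\label{main}
Let $\max(s_0,\frac12)<s<\frac{11}{20}$ and let $u_0^\omega$ be given by \eqref{data}. Then almost surely $u_0^\omega\in\C^{-s}$, and \eqref{ren} has a unique global solution
$$
u\in u_0^\omega+C^1(\R;\C^{1-s})
$$
in the sense of Definition~\ref{def.sol}. For every sequence of smooth data converging to $u_0^\omega$ in $\C^{-s}$, in particular for $\pi_ju_0^\omega$, the smooth solutions of \eqref{ren} converge to $u$ in $C([-T,T];\C^{-s})$ for all $T>0$. Moreover, there are $C,c,\kappa>0$ and a random variable $M$ such that
$$
\|u(t)-u_0^\omega\|_{\C^{1-s}}\leq C(M+|t|)^\kappa\quad (t\in\R),\qquad \PP(M>\lambda)\leq Ce^{-c\lambda^2}\quad(\lambda>0).
$$
\end{theorem}

Theorem~\ref{main} applies to \eqref{gauss} for every $\alpha>-1/20$. This range contains the whole interval between the variance blow-up threshold $\alpha=1/4$ and the probabilistic scaling threshold, which is $\alpha=0$ for \eqref{BBM} (see \cite{LLOT,OT}). It also contains white noise and some supercritical values. We do not claim that $-1/20$ is optimal: our local theory holds for $\alpha>-1/6$.

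The next statement connects these solutions with the original equation. It says that the counterterm can be produced by a vanishing perturbation of the datum.

\begin{theorem}\label{approx}
In the setting of Theorem~\ref{main}, there is almost surely a sequence of smooth functions converging to $u_0^\omega$ in $\C^{-s}$ such that the corresponding solutions of \eqref{BBM} converge to $u$ in $C([-T,T];\C^{-s})$ for all $T>0$.
\end{theorem}

Here the approximating sequence has to be chosen. Theorem~\ref{approx} makes no assertion about the solutions of \eqref{BBM} with data $\pi_ju_0^\omega$.

Both theorems follow from deterministic estimates, and the main one is the global bound. To prove it, we split the solution into a high frequency part and a part of finite energy. This scheme goes back to Bourgain \cite{Bo2} and was applied to BBM in \cite{BoT}. As in \cite{BT2}, we estimate the energy of the second part directly, with a cut-off $N$ depending on the time horizon. The difficulty is that this part may have amplitude $N^{1+s}$. In unit time it then rotates the modes of frequency $N$ by an angle $N^s$, so that these modes are far from the free evolution. We let them evolve in the potential created by the low frequencies, in the spirit of \cite{Br,DNY}. Their $L^2$ mass remains bounded on very short intervals, and this limits their concentration well enough to close the energy estimate.

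The plan is as follows. Section~\ref{sec.local} contains the local theory, and Section~\ref{sec.bound} the a priori bound. Theorems~\ref{main} and \ref{approx} are proved in Sections~\ref{sec.global} and \ref{sec.approx}. An appendix gives the estimate on random series that we use.

\medskip
\noindent{\bf Notation.} We write $\|\cdot\|_p$ for the $L^p(\T)$ norm, and $|x|$ for the distance to $0$ in $\T$. Fix an even $\chi\in C_0^\infty([-2,2])$ equal to $1$ on $[-1,1]$, and put $S_K=\chi(-i\partial_x/K)$ for $K\geq1$. From now on $L,L',L'',M,N$ denote dyadic integers. We set $P_1=S_1$, $P_L=S_L-S_{L/2}$ for $L\geq 2$, and
$$
g_L=P_Lg,\qquad \tilde g_L=\sum_{L/4\leq L'\leq4L}g_{L'},\qquad \|g\|_{\C^r}=\sup_LL^r\|g_L\|_\infty .
$$
The operators $S_L$, $P_L$, $L^{-1}\partial_xS_L$ and $L\D P_L$ have kernels which are $O(L(1+L|x|)^{-4})$. The kernel of $\D P_L$ is real and odd. We put $\rho_L(x)=L(1+L|x|)^{-3}$. In Sections~\ref{sec.local} and \ref{sec.bound}, implicit constants depend only on the exponents $s$ and $\sigma$.

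\section{Local well-posedness}\label{sec.local}
In this section $\frac12<s<\frac23$ and $\sigma>s$. We denote the datum by $z$ and allow a time-independent source $f$:
\begin{equation}\label{forced}
\partial_tu=\D(u+u^2-z^2)+f,\qquad u(0)=z .
\end{equation}
For $f=0$ this is \eqref{ren}. For smooth $z$ and $f=\D(z^2)$ it is \eqref{BBM}. Since $\D$ vanishes on constants, $w=u-z+\frac12$ solves
\begin{equation}\label{weq}
\partial_tw=f+\D(2zw+w^2),\qquad w(0)=c,
\end{equation}
with $c=\frac12$. We shall allow any constant $c\in\R$.

The expected regularity of $w$ is $\C^{1-s}$, which is not enough to define $zw$. Put
$$
a\prec b=\sum_{L'\leq2^{-11}L''}a_{L'}b_{L''},\qquad
\RR_L(a,b)=\sum_{\substack{\min(L',L'')=L\\ \max(L',L'')\leq2^{10}L}}a_{L'}b_{L''},\qquad a\circ b=\sum_L\RR_L(a,b),
$$
so that $ab=a\prec b+b\prec a+a\circ b$. We recall the classical estimates \cite[Chapter~2]{BCD}
\begin{equation}\label{bony}
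\begin{gathered}
\|a\prec b\|_{\C^r}\lesssim\|a\|_\infty\|b\|_{\C^r},\qquad
\|a\prec b\|_{\C^{q+r}}\lesssim\|a\|_{\C^q}\|b\|_{\C^r}\quad(q<0),\\
\|a\circ b\|_{\C^{q+r}}\lesssim\|a\|_{\C^q}\|b\|_{\C^r}\quad(q+r>0).
\end{gathered}
\end{equation}

\begin{definition}\label{def.sol}
Let $z\in\C^{-s}$, $f\in\C^\sigma$, and let $I\ni0$ be an interval. A solution of \eqref{weq} is a function $w\in C^1(I;\C^{1-s})$ with the following properties. For each $t$, the series $z\circ w(t)$ converges as a distribution. Its sum belongs to $C(I;\C^{1-2s})$. Finally, \eqref{weq} holds with $zw=w\prec z+z\prec w+z\circ w$. When $c=\frac12$, we call $u=z+w-\frac12$ a solution of \eqref{forced}.
\end{definition}

\begin{proposition}\label{local}
For $(z,f)\in\C^{-s}\times\C^\sigma$, the problem \eqref{weq} has a unique maximal solution. It can be continued as long as $\|w(t)\|_{\C^{1-s}}$ stays bounded. If $w,w'$ are solutions on $[-T,T]$ associated with $(z,f)$, $(z',f')$ and the same $c$, then
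\begin{equation}\label{lip}
\sup_{|t|\leq T}\|w(t)-w'(t)\|_{\C^{1-s}}\leq C\big(\|z-z'\|_{\C^{-s}}+\|f-f'\|_{\C^\sigma}\big).
\end{equation}
Here $C$ depends only on $T$, on bounds for the data, and on bounds for $w,w'$ in $C([-T,T];\C^{1-s})$.
\end{proposition}

The proof isolates the singular part of $z\circ w$, as in the paracontrolled calculus of \cite{GIP}. It rests on two facts, which will be used again in the next section. The first is the freezing of coefficients. By the kernel bounds, if $|a(x')-V(x)|\leq\delta(1+L|x-x'|)$ for all $x,x'$, then for $L'$ comparable to $L$ we have
\begin{equation}\label{freeze}
\big|\D P_{L'}(ag)-V\D P_{L'}g\big|\lesssim\delta L^{-1}\rho_L*|g| .
\end{equation}
In particular, \eqref{freeze} holds with $V=S_Lw$ and $\delta=\|a-w\|_\infty+L^{s-1}\|w\|_{\C^{1-s}}$.

The second is an algebraic cancellation. With $J=(1-\partial_x^2)^{-1}$, we have $g=\partial_x\D g+Jg$. Since $\RR_L$ is symmetric, it follows that
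\begin{equation}\label{cancel}
2V\RR_L(g,\D g)=\partial_x\big(V\RR_L(\D g,\D g)\big)-(\partial_xV)\RR_L(\D g,\D g)+2V\RR_L(Jg,\D g).
\end{equation}

\begin{lemma}\label{tri}
For $z\in\C^{-s}$ and $w\in\C^{1-s}$, the series $z\circ\D(w\prec z)$ converges as a distribution, uniformly for $(z,w)$ in bounded sets, and
$$
\|z\circ\D(w\prec z)\|_{\C^{1-2s}}\lesssim\|z\|_{\C^{-s}}^2\|w\|_{\C^{1-s}} .
$$
\end{lemma}
\begin{proof}
Assume that both norms equal one, and put $V=S_Lw$. Let $L\leq L'\leq2^{10}L$. Only the blocks $z_{L''}$ with $L'/4\leq L''\leq4L'$ contribute to $P_{L'}(w\prec z)$, and their coefficients differ from $w$ by $O(L^{s-1})$. By \eqref{freeze},
$$
\|\D P_{L'}(w\prec z)-V\D z_{L'}\|_\infty\lesssim L^{2s-2}.
$$
We now use \eqref{cancel}, together with $\|V\|_\infty\lesssim1$ and $\|\partial_xV\|_\infty\lesssim L^s$. This gives
$$
\|P_M\RR_L(z,\D(w\prec z))\|_\infty\lesssim ML^{2s-2}+L^{3s-2}.
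$$
The left-hand side vanishes unless $L\gtrsim M$. Since $3s<2$, the sum over $L$ converges and is $O(M^{2s-1})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
Consider the system
\begin{equation}\label{ode}
\begin{aligned}
\partial_tw&=f+\D(2\,w\prec z+G),& w(0)&=c,\\
\partial_tQ&=2\,z\circ\D(w\prec z)+z\circ(f+\D G),\qquad& Q(0)&=z\circ c,
\end{aligned}
\end{equation}
where $G=2\,z\prec w+2Q+w^2$. If $(w,Q)\in\C^{1-s}\times\C^{1-2s}$, then $G\in\C^{1-2s}$ and $\D G\in\C^{2-2s}$. Both $2-2s$ and $\sigma$ exceed $s$. By \eqref{bony} and Lemma~\ref{tri} (polarized in $z$), the right-hand side of \eqref{ode} is a continuous polynomial function of $(w,Q,z,f)$ with values in $\C^{1-s}\times\C^{1-2s}$. Hence \eqref{ode} has a unique maximal solution.

Let $(w,Q)$ be continuous with values in this space, and suppose that the first line of \eqref{ode} holds. Summing the identities
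$$
\RR_L(z,w(t))=\RR_L(z,c)+\int_0^t\RR_L(z,\partial_tw)\,d\tau
$$
shows that $z\circ w(t)$ converges, and that its time derivative is the right-hand side of the second line. The second line is therefore equivalent to $Q=z\circ w$. So the solutions of \eqref{ode} are exactly those of Definition~\ref{def.sol}.

The equation for $Q$ is affine in $Q$. By Gronwall's lemma, a bound for $w$ gives a bound for $Q$ on bounded time intervals. This yields the continuation criterion, and a second application of Gronwall's lemma yields \eqref{lip}.
\end{proof}

\section{Bounds on the growth of smooth solutions}\label{sec.bound}
In this section $\frac12<s\leq\frac{11}{20}$, $\sigma>s$, and $z,f$ are smooth. Then \eqref{weq} is an ordinary differential equation in $H^1$. For $U\in H^1$ and $F\in L^2$ we have
\begin{equation}\label{energy}
\langle U,\D(U^2+F)\rangle_{H^1}=\int_\T\partial_xU\,(U^2+F)=\int_\T F\,\partial_xU .
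\end{equation}
Consequently $\|z+w(t)\|_{H^1}$ grows at most linearly, and $w$ is global. It is smooth because $\D$ gains one derivative. We need a bound which involves only weak norms of the data.

\begin{proposition}\label{apriori}
Let $R\geq1$ and suppose that $|c|+\|z\|_{\C^{-s}}+\|f\|_{\C^\sigma}\leq R$. Then
$$
\sup_{0\leq t\leq1}\|w(t)\|_{\C^{1-s}}\lesssim R^{800}.
$$
\end{proposition}

The proof occupies the rest of this section.

\subsection{Local $L^2$ norms}
For $0<\ell\leq1$, set
$$
\eta_\ell(x)=\ell^{-1/2}(1+|x|/\ell)^{-1},\qquad\|g\|_{(\ell)}=\sup_{x_0\in\T}\|\eta_\ell(\cdot-x_0)g\|_2 .
$$
Every translate $\eta$ of $\eta_\ell$ satisfies
\begin{equation}\label{slow}
\eta(x)\leq(1+|x-x'|/\ell)\,\eta(x').
\end{equation}

\begin{lemma}\label{norms}
We have $\|g\|_2\lesssim\|g\|_{(\ell)}\lesssim\|g\|_\infty$, and $\|g\|_{(\ell)}\lesssim\|g\|_{(\ell')}$ if $\ell'\leq\min(1,64\ell)$. If $L\ell\geq1/8$, then
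$$
\|\rho_L*|g|\|_{(\ell)}\lesssim\|g\|_{(\ell)},\qquad\|g_L\|_\infty\lesssim(L\ell)^{1/2}\|g_L\|_{(\ell)} .
$$
\end{lemma}
\begin{proof}
The first two inequalities follow from $\int\eta_\ell^2\approx1$, and the third from $\eta_\ell^2\lesssim\eta_\ell^2*\eta_{\ell'}^2$. The convolution bound is Minkowski's inequality, since the norm is translation invariant. For the last one, use $|g_L|\lesssim\rho_L*|g_L|$, the Cauchy--Schwarz inequality, and $\|\rho_L/\eta_\ell\|_2\lesssim(L\ell)^{1/2}$.
\end{proof}

\subsection{The splitting}
Let $N$ be large. We define
$$
\Lambda=N^{1/400},\qquad A=N^{1+s},\qquad N_0=2^{-400}N,
$$
and let $B$ be the dyadic integer with $\Lambda^2A\leq B<2\Lambda^2A$. Then $N^{3/2}\leq B\leq N^{8/5}$. We shall take $\Lambda$ comparable to $C_0R$, where $C_0=C_0(s,\sigma)$ is large. In particular $R\leq\Lambda$.

Put $\Pi=1-S_N$. For a function $U$, define
$$
U^L=S_{L^{6/7}}U\quad\text{if }L\geq N_0,\qquad U^L=0\quad\text{if }L<N_0 .
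$$
We write $z+w=U+y$, where
\begin{align}
\partial_ty&=\Pi f+2\D\sum_LU^Ly_L+\D\Pi(y^2-z^2),& y(0)&=\Pi z,\label{yeq}\\
\partial_tU&=S_Nf+\D(U^2+F),& U(0)&=c+S_Nz,\label{Ueq}
\end{align}
and
\begin{equation}\label{defF}
F=2\sum_L(U-U^L)y_L+S_N(y^2-z^2).
\end{equation}
More precisely, \eqref{yeq} with $U=z+w-y$ is an ordinary differential equation for $y$ in $H^1$, and \eqref{Ueq} follows by subtraction from \eqref{weq}. The splitting exists as long as $\|U\|_{H^1}$ stays bounded. The spectrum of $U^Ly_L$ lies in $\{L/3<|n|<3L\}$. In particular $y_L=0$ for $L<N_0/4$.

For $M\geq N$, the interaction of the high frequencies among themselves is measured by
\begin{equation}\label{defY}
Y_M=S_{4M}\big((y-S_{M/16}y)^2-(z-S_{M/16}z)^2\big)=\sum_{L\geq M/8}S_{4M}\big(\RR_L(y,y)-\RR_L(z,z)\big).
\end{equation}
By inspection of the spectra, we have
\begin{equation}\label{block}
\partial_ty_L=\Pi f_L+2\sum_{L/4\leq L'\leq4L}\D P_L(U^{L'}y_{L'})+\D\Pi P_L(y^2-z^2).
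\end{equation}
Here $\Pi P_L=0$ for $L<N$ and $\Pi P_L=P_L$ for $L\geq4N$. Moreover, for $L\geq N$,
\begin{equation}\label{square}
P_L(y^2-z^2)=2P_L\big((S_{L/16}y)\tilde y_L-(S_{L/16}z)\tilde z_L\big)+P_LY_L .
\end{equation}

In a potential of size $A$, a wave of frequency $L$ travels at speed $O(A/L^2)$. This leads to the length scales $\ell_L=B/L^2$. For $N_0/4\leq L\leq B$, they satisfy $L^{-1}\leq\ell_L\leq1$. We also set
$$
\mu_L=L^s\quad\text{if }L\geq N,\qquad\mu_L=\Lambda^{-i}L^s\quad\text{if }L=2^{-i}N,\ i\geq1 .
$$
Let $\NN(t)$ be the largest of the four quantities
\begin{equation}\label{four}
\frac{\|U\|_{H^1}}A,\qquad
\max_{N_0/4\leq L\leq B}\frac{\|y_L\|_{(\ell_L)}}{\mu_L},\qquad
\sup_{L\geq B}\frac{\|y_L-z_L\|_\infty}{BL^{s-1}},\qquad
\sup_{M\geq N}\frac{\|Y_M\|_\infty}{\Lambda^2B(B+M)^{2s-1}} .
\end{equation}
It is continuous in $t$, because $H^1\subset\C^{1-s}\subset L^\infty$. At $t=0$, only the terms $L<4N$ contribute to \eqref{defY}, and we find $\NN(0)\lesssim R$. We shall prove that, for $T\leq1$,
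\begin{equation}\label{boot}
\sup_{[0,T]}\NN\leq\Lambda\quad\Longrightarrow\quad\sup_{[0,T]}\NN\lesssim R .
\end{equation}
From now on we assume the left-hand side of \eqref{boot}, and all estimates are on $[0,T]$.

Put $n_L=L^s(1+B/L)^{1/2}$. Lemma~\ref{norms} (for $L\leq B$) and the third quantity in \eqref{four} (for $L\geq B$) give
\begin{equation}\label{sup}
\|y_L\|_\infty\lesssim\Lambda n_L,\qquad\text{and}\qquad n_L\lesssim\Lambda L^{3s/2}\quad\text{for }L\geq N_0/4 .
\end{equation}
In the same way,
\begin{equation}\label{loc}
\|y_L\|_{(\ell_M)}\lesssim\Lambda\mu_L\qquad\text{for }N_0/4\leq M\leq B,\quad L\geq M/8 .
\end{equation}
Since $s>1/2$, the sequence $n_L$ grows geometrically. Therefore $\sum_L\|y_L-z_L\|_\infty\lesssim\Lambda B^s\leq\Lambda A$. Also $n_L\lesssim BL^{s-1}$ for $L\leq B$. As $w=U+(y-z)$, we obtain
\begin{equation}\label{wbound}
\|y-z\|_\infty+\|w\|_\infty\lesssim\Lambda A,\qquad\|y-z\|_{\C^{1-s}}+\|w\|_{\C^{1-s}}\lesssim\Lambda B .
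\end{equation}
Finally, for $L\geq4N$ we rewrite \eqref{block} and \eqref{square} as
\begin{equation}\label{high}
\partial_ty_L=f_L+2\sum_{L/4\leq L'\leq4L}\D P_L\Big(\big(U^{L'}+S_{L/16}(y-z)\big)y_{L'}\Big)+r_L,
\end{equation}
where $r_L=\D P_L\big(2(S_{L/16}z)(\tilde y_L-\tilde z_L)+Y_L\big)$. By \eqref{wbound} and the bound on $Y_L$,
\begin{equation}\label{rem}
\|r_L\|_\infty\lesssim\Lambda^3BL^{-1}(B+L)^{2s-1}.
\end{equation}

\subsection{The high frequency interactions}
The following lemma is where the counterterm is used.

\begin{lemma}\label{lemY}
We have $\|Y_M\|_\infty\lesssim\Lambda^2B(B+M)^{2s-1}$ for $M\geq N$, and $\|Y_M\|_{(\ell_M)}\lesssim M^{1+s}$ for $N\leq M\leq B$.
\end{lemma}
\begin{proof}
We treat both norms together and denote the one under consideration by $\|\cdot\|_*$. Put $m_L=n_L$ in the first case and $m_L=L^s$ in the second. By \eqref{sup} and \eqref{loc}, $\|y_L\|_*\lesssim\Lambda m_L$ for $L\geq M/8$. Call $X_L$ the term of index $L$ in \eqref{defY}. Then
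\begin{equation}\label{naive}
\|X_L\|_*\lesssim\Lambda^2m_Ln_L .
\end{equation}
We use this bound for $L<L_*=(MB)^{1/2}/8$.

Suppose now that $L\geq L_*$. Then $L\geq4N$, so that $X_L(0)=0$. From $B^{13/8}\leq NB\leq64L^2$ we get $B\lesssim L^{16/13}$. Since $2s+\frac3{13}\leq\frac43$, this implies
\begin{equation}\label{small}
n_L\lesssim L^{2/3},\qquad(B+L)^{2s-1}\lesssim L^{1/4}.
\end{equation}
Let $L\leq L'\leq2^{10}L$ and consider \eqref{high} at the frequency $L'$. We have $\|(1-S_K)U\|_\infty\lesssim K^{-1/2}\|U\|_{H^1}$ and $1-s\geq\frac37$. Hence, by \eqref{wbound}, each coefficient in the sum differs from $w$ by $O(\Lambda BL^{-3/7})$ in $L^\infty$. We apply \eqref{freeze} with $V=S_Lw$. The resulting error is $O(\Lambda^2BL^{-10/7}n_L)$. In view of \eqref{rem} and \eqref{small}, we deduce that
$$
\|\partial_ty_{L'}-2V\D y_{L'}\|_\infty\lesssim\Lambda^3BL^{-3/4}+\Lambda L^{-\sigma}.
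$$
We insert this in $\partial_t\RR_L(y,y)=2\RR_L(y,\partial_ty)$ and apply \eqref{cancel}. Since $\|\partial_xV\|_\infty\lesssim\Lambda BL^s$, the last two terms of \eqref{cancel} are $O(\Lambda^3BL^{s-2/3})$. Thus
$$
\partial_t\RR_L(y,y)=2\partial_x\big(V\RR_L(\D y,\D y)\big)+e_L,\qquad
\|e_L\|_\infty\lesssim\Lambda^4BL^{-1/12}+\Lambda^2L^{-\sigma}n_L .
$$
We apply $S_{4M}$, use $\|V\|_\infty\lesssim B$, and integrate in time:
\begin{equation}\label{refined}
\|X_L\|_*\lesssim\Lambda^2m_Ln_L\frac{MB}{L^2}+\sup_{[0,T]}\|e_L\|_\infty .
\end{equation}

It remains to sum. As $\sigma>s$, the errors $e_L$ contribute $O(\Lambda^4BN^{-1/12}+\Lambda^2B^{1/2})=O(A)$. On each of the ranges $L\leq B$ and $L\geq B$, the product $m_Ln_L$ behaves like a power of $L$ with exponent in $(0,2)$. The remaining sums in \eqref{naive} and \eqref{refined} are therefore geometric.

If $M\geq B$, then every $L\geq M/8$ satisfies $L\geq L_*$, and the sum is $O(\Lambda^2BM^{2s-1})$. If $M\leq B$, the sum is dominated by the terms $L\approx(MB)^{1/2}$. For the $L^\infty$ norm this gives
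$$
\Lambda^2B(MB)^{s-1/2}\leq\Lambda^2B^{2s}.
$$
For the local norm, the inequality $(1+s)(s+\frac14)\leq\frac{31}{25}$ gives
$$
\Lambda^2B^{s+1/4}M^{s-1/4}\lesssim\Lambda^4N^{31/25}M^{s-1/4}=N^{5/4}M^{s-1/4}\leq M^{1+s}.
$$
Both estimates follow.
\end{proof}

\subsection{Propagation of the bounds on $y$}

\begin{lemma}\label{lemy}
We have $\|y_L-z_L\|_\infty\lesssim BL^{s-1}$ for $L\geq B$, and $\|y_L\|_{(\ell_L)}\lesssim R\mu_L$ for $N_0/4\leq L\leq B$.
\end{lemma}
\begin{proof}
For $L\geq B$ we have $y_L(0)=z_L$. By \eqref{sup} and \eqref{wbound}--\eqref{rem},
$$
\|\partial_ty_L\|_\infty\lesssim RL^{-\sigma}+\Lambda^2AL^{s-1}+\Lambda^3BL^{2s-2}\lesssim BL^{s-1}.
$$
This proves the first assertion.

Let $N_0/4\leq L\leq B$. Fix a translate $\eta$ of $\eta_{\ell_L}$ and put $q(t)=\|\eta y_L(t)\|_2$. Then $q(0)\lesssim R\mu_L$ and $q\leq\Lambda\mu_L$. It suffices to show that
\begin{equation}\label{goal}
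\Big|\int\eta^2y_L\,\partial_ty_L\Big|\lesssim\mu_Lq .
\end{equation}

The first and last terms of \eqref{block} occur only for $L\geq N$. By \eqref{square}, \eqref{sup}, \eqref{loc} and Lemma~\ref{lemY}, their $\|\cdot\|_{(\ell_L)}$ norms are at most a constant times
$$
R+L^{-1}\big(\Lambda^3L^{5s/2}+R^2L^{2s}+L^{1+s}\big)\lesssim L^s=\mu_L .
$$

Consider next one term of the sum in \eqref{block}, and write $a=U^{L'}$. By Bernstein's inequality, $\|\partial_xa\|_\infty\lesssim\Lambda AL^{3/7}$. Since $A\lesssim L^{1+s}$ and $\frac47-s>\frac1{100}$, we get
\begin{equation}\label{rates}
L^{-2}\|\partial_xa\|_\infty\lesssim\Lambda L^{s-4/7}\lesssim\Lambda^{-3},\qquad
L^{-2}\ell_L^{-1}\|a\|_\infty\lesssim\Lambda A/B\leq\Lambda^{-1}.
\end{equation}
Note that $P_Ly_{L'}=P_{L'}y_L$ and $\mu_{L'}\lesssim\Lambda^2\mu_L$. Hence \eqref{freeze} with $V=a$, together with \eqref{loc}, gives
$$
\|\D P_L(ay_{L'})-a\,\D P_{L'}y_L\|_{(\ell_L)}\lesssim\Lambda^{-3}\Lambda\mu_{L'}\lesssim\mu_L .
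$$
We are left with $a\,\D P_{L'}y_L$. The kernel $k$ of $\D P_{L'}$ is odd, so that
$$
\int\eta^2a\,y_L\,\D P_{L'}y_L=\frac12\iint k(x-x')\big((\eta^2a)(x)-(\eta^2a)(x')\big)y_L(x)y_L(x')\,dx\,dx'.
$$
From \eqref{slow} and $\ell_L\geq L^{-1}$ we obtain
$$
|(\eta^2a)(x)-(\eta^2a)(x')|\lesssim\eta(x)\eta(x')\,|x-x'|\,(1+L|x-x'|)\big(\|\partial_xa\|_\infty+\ell_L^{-1}\|a\|_\infty\big).
$$
Moreover $\int|k(x)|\,|x|(1+L|x|)\,dx\lesssim L^{-2}$. By Young's inequality and \eqref{rates}, the double integral is $O(\Lambda^{-1}q^2)=O(\mu_Lq)$. This establishes \eqref{goal}.
\end{proof}

\subsection{The energy estimate}

\begin{lemma}\label{lemU}
We have $\|U\|_{H^1}\lesssim RA$.
\end{lemma}
\begin{proof}
We know that $\|U(0)\|_{H^1}\lesssim RA$ and $\|S_Nf\|_{H^1}\lesssim RN$. By \eqref{Ueq} and \eqref{energy}, it is enough to prove that $\|F\|_2\lesssim A$.

Since $\frac67-\frac{3s}2>\frac3{400}$, the bounds \eqref{sup} give
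$$
\sum_{L\geq N_0}\|U-U^L\|_2\|y_L\|_\infty\lesssim\Lambda^3A\sum_{L\geq N_0}L^{3s/2-6/7}\lesssim A .
$$
There are two further terms in the sum \eqref{defF}, namely $L=N_0/2$ and $L=N_0/4$. For these, $\mu_L\leq N^{-1}L^s$. Hence, by Lemma~\ref{norms},
$$
\|Uy_L\|_2\lesssim\Lambda A\cdot\Lambda N^{-1}n_L\lesssim\Lambda^3AN^{3s/2-1}\lesssim A .
$$
Finally, with $S=S_{N/16}$,
$$
S_N(y^2-z^2)=S_NY_N+S_N\big((Sy)(2S_{4N}y-Sy)-(Sz)(2S_{4N}z-Sz)\big).
$$
By Lemmas~\ref{norms} and \ref{lemY}, the first term is $O(A)$ in $L^2$. By \eqref{sup} and \eqref{loc}, the second is $O(\Lambda^3N^{5s/2}+R^2N^{2s})$, which is also $O(A)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{apriori}]
Lemmas~\ref{lemY}, \ref{lemy} and \ref{lemU} prove \eqref{boot}, with a constant independent of $N$. Choose $N$ such that $C_0R\leq\Lambda\leq2C_0R$, with $C_0$ large. By continuity, the splitting exists on $[0,1]$ and $\NN\leq\Lambda$ there. Then \eqref{wbound} gives $\|w\|_{\C^{1-s}}\lesssim\Lambda B\leq N^2\lesssim R^{800}$.
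\end{proof}

\section{Almost sure global well-posedness}\label{sec.global}
We first remove the smoothness assumption and the restriction on time.

\begin{proposition}\label{global}
Let $\frac12<s<\frac{11}{20}$ and $\sigma>s$. For every $(z,f)\in\C^{-s}\times\C^\sigma$, the solution of \eqref{forced} is global, and
\begin{equation}\label{growth}
\|u(t)-z\|_{\C^{1-s}}\leq C\big(\langle t\rangle^2(1+\|z\|_{\C^{-s}}+\|f\|_{\C^\sigma})\big)^{800}.
\end{equation}
For each $T$, the map $(z,f)\mapsto u-z\in C([-T,T];\C^{1-s})$ is Lipschitz on bounded sets.
\end{proposition}
\begin{proof}
Suppose first that $z$ and $f$ are smooth, and let $T\geq1$. The function $Tw(Tt,x)$ solves \eqref{weq} with $(c,z,f)$ replaced by $(Tc,Tz,T^2f)$. So Proposition~\ref{apriori} gives \eqref{growth} for $t\geq0$. Negative times are treated by considering $w(-t,-x)$, which solves \eqref{weq} with the data $z(-x)$ and $-f(-x)$.

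In the general case, choose $s<s'<\sigma'<\min(\sigma,\frac{11}{20})$. The smooth data $(S_Mz,S_Mf)$ are bounded in $\C^{-s}\times\C^\sigma$ and converge to $(z,f)$ in $\C^{-s'}\times\C^{\sigma'}$. The corresponding solutions satisfy \eqref{growth} uniformly in $M$. We apply \eqref{lip} with the exponents $(s',\sigma')$. It shows that the associated functions $w$ converge in $\C^{1-s'}$ to the maximal solution with data $(z,f)$, at every time of its interval of existence. The $\C^{1-s}$ norm is lower semicontinuous under this convergence, so \eqref{growth} holds on that interval. By Proposition~\ref{local} the interval is $\R$, and \eqref{lip} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $s_0<s_1<s$. By Proposition~\ref{series}, $u_0^\omega\in\C^{-s_1}$ almost surely. The norm of $\pi_j$ on $L^\infty$ is $O(\log j)$, and therefore
$$
\|u_0^\omega-\pi_ju_0^\omega\|_{\C^{-s}}\lesssim j^{s_1-s}(\log j)\|u_0^\omega\|_{\C^{-s_1}}\longrightarrow0 .
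$$
Existence, uniqueness and convergence now follow from Propositions~\ref{local} and \ref{global}, with $z=u_0^\omega$ and $f=0$. The growth bound is \eqref{growth}, with the random variable $1+\|u_0^\omega\|_{\C^{-s}}$. Its tail is estimated in Proposition~\ref{series}.
\end{proof}

\begin{remark}
For the data \eqref{gauss} with $\frac14<\alpha\leq\frac12$, the sequence $\D((\pi_ju_0^\omega)^2)$ converges almost surely in $\C^\sigma$ for all $\sigma<2\alpha$ (see \cite{F1,LLOT}). We may take it as the source $f$, with $\frac12<s<\min(\sigma,\frac{11}{20})$. Proposition~\ref{global} then gives polynomial bounds for the solutions of the unmodified problem \eqref{BBM} in this range.
\end{remark}

\section{Approximation by solutions of the original equation}\label{sec.approx}
We now prove Theorem~\ref{approx}. Fix $\omega$ such that $z_j=\pi_ju_0^\omega$ converges to $u_0^\omega$ in $\C^{-s}$. The function
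$$
h_j=\big(2(1+\|z_j\|_\infty^2-z_j^2)\big)^{1/2}
$$
is smooth. For an integer $K$, put $z_{j,K}=z_j+h_j\cos Kx$. Then
$$
z_{j,K}^2=1+\|z_j\|_\infty^2+2z_jh_j\cos Kx+\tfrac12h_j^2\cos2Kx .
$$
For any smooth $h$ and any real $r$, the rapid decay of the Fourier coefficients of $h$ gives $\|h\cos Kx\|_{\C^r}=O(K^r)$. Since $\D$ vanishes on constants and gains one derivative, for fixed $j$ we have
$$
\|z_{j,K}-z_j\|_{\C^{-s}}=O(K^{-s}),\qquad\|\D(z_{j,K}^2)\|_{\C^{3/4}}=O(K^{-1/4}).
$$
Choose $K=K_j$ so that both norms are at most $1/j$. The solution of \eqref{BBM} with datum $z_{j,K_j}$ is the solution of \eqref{forced} with data $\big(z_{j,K_j},\D(z_{j,K_j}^2)\big)$. These data converge to $(u_0^\omega,0)$ in $\C^{-s}\times\C^{3/4}$. Proposition~\ref{global} gives the required convergence, and Theorem~\ref{approx} is proved.

\appendix
\section{Random series}
The following estimate is classical. We follow the argument of \cite{BT1,BT2}.

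\begin{proposition}\label{series}
Let $u_0^\omega$ be given by \eqref{data} and let $s>s_0$. There are $C,c>0$ such that
$$
\PP\big(\|u_0^\omega\|_{\C^{-s}}>\lambda\big)\leq Ce^{-c\lambda^2},\qquad\lambda>0 .
$$
\end{proposition}
\begin{proof}
By independence, $\E\exp(\gamma P_Lu_0^\omega(x))\leq\exp(C\gamma^2L^{2s_0})$ for all $\gamma\in\R$ and $x\in\T$. It follows that $\|P_Lu_0^\omega(x)\|_{L^q(\Omega)}\leq C\sqrt q\,L^{s_0}$ for $q\geq2$. Bernstein's inequality and Fubini's theorem then give
$$
\big\|\,\|P_Lu_0^\omega\|_\infty\big\|_{L^q(\Omega)}\leq C\sqrt q\,L^{s_0+1/q}.
$$
For $q\geq\max(2,2/(s-s_0))$, we multiply by $L^{-s}$ and sum over $L$. We find that the $L^q(\Omega)$ norm of $\|u_0^\omega\|_{\C^{-s}}$ is at most $C\sqrt q$. For large $\lambda$, the claim follows from Chebyshev's inequality with $q=(\lambda/eC)^2$. For bounded $\lambda$ it is trivial.
\end{proof}

\end{document}
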